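# A short proof of the asymptotic formula for rectangle and box partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gajdzica, Visser, Zakarczemny and Żmija found the asymptotic number of multisets of integer-sided boxes that tile a long box with fixed cross-section. Their proof uses a conditioned Boltzmann model and random tilings built from the cycles of random permutations. We prove the full theorem with neither. One pigeonhole lemma about packing sticks, longest first, both tiles the cross-section and closes the final gaps. The concentration we need follows from the Cauchy–Schwarz inequality. In a separate last section we show that the proportion of multisets that fail to tile is $\exp(-\Theta(\sqrt n))$.

## 1. Introduction

Fix $r=d-1\ge1$ and integers $1\le h_1\le\dots\le h_r$. Consider boxes with positive integer sides, taken up to permutation of the sides. Let $p(\mathbf h,n)$ be the number of multisets of such boxes that admit an axis-parallel tiling of the *host* $h_1\times\dots\times h_r\times n$. Put

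$$
\mathcal A=\{a\in\mathbb Z^r:\ 1\le a_1\le\dots\le a_r,\ \ a_i\le h_i\text{ for all }i\},\qquad v_a=a_1\cdots a_r,\qquad V=h_1\cdots h_r,
$$

$$
S=\sum_{a\in\mathcal A}\frac1{v_a},\qquad A=\frac{\pi^2S}{6},\qquad B=\sum_{a\in\mathcal A}\Bigl(a_r-\frac12\Bigr),\qquad C=\prod_{a\in\mathcal A}\frac{v_a^{\,a_r-1/2}\,(a_r-1)!}{\sqrt{2\pi}}.
$$

**Theorem 1** ([GVZZ, Theorem 1.1]). *With $N=Vn$, as $n\to\infty$,*

$$
p(\mathbf h,n)\sim\frac{C\,A^{B/2+1/4}}{2\sqrt\pi}\,N^{-B/2-3/4}\,e^{2\sqrt{AN}}.
$$

### Previous work

The case $\mathbf h=(1)$ is the Hardy–Ramanujan formula for $p(n)$ [HR]. Gajdzica, Visser and Zakarczemny proved the case $\mathbf h=(2)$ [GVZ]. Gajdzica and Zakarczemny determined $\log p(m,n)$ up to $O(\log n)$ for every fixed $m$ [GZ].

Theorem 1 is the main theorem of [GVZZ], and theirs is the only proof of the general case known to me. That paper also reports an independent proof for $d=2$ by T. Newton, using Ingham's theorem and a probabilistic packing argument. I have not seen that proof. The separate logarithmic estimate of [GVZZ] for several growing sides is not considered here.

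### What is new

As in [GVZZ], we first count multisets with no tiling condition and then show that almost all of them tile. The count is a routine use of Ingham's theorem, and we keep it. The substance is in the second step, which we simplify as follows.

| Task | In [GVZZ] | Here |
|---|---|---|
| Divide the cross-section | Cycles of random permutations, conditioned, iterated and mixed to give a random tiling (Lemmas 3.3, 3.4), whose law is then reweighted to create slack | The pigeonhole Lemma 2, once per coordinate |
| Describe a typical multiset | A Boltzmann model, an estimate for the cost of conditioning, and two exponential-moment bounds (Lemma 2.6) | Cauchy–Schwarz and deletion of pieces |
| Pack along the long side | Two next-fit lemmas (3.1, 3.2) | Stacking, then Lemma 2 again |

The proof occupies Sections 2–5 and quotes no result of [GVZZ]. Section 6 is not part of it. It gives the rate of convergence asked for in the first part of [GVZZ, Section 6, Problem 1], up to the constant in the exponent.

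Some ingredients are borrowed. Cutting the host into slabs and finishing with thin rods comes from [GZ] and [GVZZ], and both papers also count by deleting parts. The sums $g_i$ in Lemma 3 occur in [GVZZ]. Lemma 2(i) is a familiar kind of greedy criterion; compare [JC]. The stacking rule in Section 5 is Graham's list scheduling [G].

### Two classical facts

We use the same two analytic facts as [GVZZ]. "In sectors" means as $z\to0$ in each region $\operatorname{Re}z>0$, $|\operatorname{Im}z|\le\Delta\operatorname{Re}z$.

**(F1)** ([BJM, §3.1].) Euler's product $P(x)=\prod_{c\ge1}(1-x^c)^{-1}$ satisfies $P(e^{-z})\sim\sqrt{z/(2\pi)}\,e^{\pi^2/(6z)}$ in sectors.

**(F2)** (Ingham [I], in the form [BJM, Theorem 1.1].) Let $F(x)=\sum u_Nx^N$ converge for $|x|<1$, with $0\le u_0\le u_1\le\cdots$. Suppose that $F(e^{-z})\sim Cz^Be^{A/z}$ in sectors, for some real constants with $A,C>0$. Then

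$$
u_N\sim \frac{CA^{B/2+1/4}}{2\sqrt\pi}\,N^{-B/2-3/4}e^{2\sqrt{AN}}.
$$

## 2. Counting without the tiling condition

Think of the last coordinate as vertical, and call the $r$-dimensional box $h_1\times\dots\times h_r$ a *floor*. A *piece* is a box $a_1\times\dots\times a_r\times c$ with *footprint* $a\in\mathcal A$ and integer *height* $c\ge a_r$. A *rod* is a piece with footprint $\mathbf 1=(1,\dots,1)$. A *collection* is a finite multiset of pieces. Let $U(N)$ be the number of collections of volume $N$.

A box inside the host has at least $i$ sides of length at most $h_i$, for each $i\le r$. Sorting its sides therefore makes it a piece, and so

$$
p(\mathbf h,n)\le U(Vn). \tag{1}
$$

Adding a unit cube shows that $U$ is nondecreasing. Its generating function is

$$
F(x)=\prod_{a\in\mathcal A}\ \prod_{c\ge a_r}\frac1{1-x^{v_ac}}=\prod_{a\in\mathcal A}\Bigl(P(x^{v_a})\prod_{1\le c<a_r}(1-x^{v_ac})\Bigr).
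$$

By (F1) and $1-e^{-v_acz}\sim v_acz$, we have $F(e^{-z})\sim Cz^Be^{A/z}$ in sectors. Hence (F2) gives

$$
U(N)\sim\frac{C\,A^{B/2+1/4}}{2\sqrt\pi}\,N^{-B/2-3/4}\,e^{2\sqrt{AN}}. \tag{2}
$$

It remains to show that almost every collection of volume $Vn$ tiles the host.

## 3. Greedy packing

**Lemma 2.** *Suppose that some sticks of positive integer lengths have the same total length as $k$ bins of nonnegative integer lengths. The sticks can be distributed so as to fill every bin exactly in each of the following cases.*

*(i) For every stick length $c$ that occurs, the sticks shorter than $c$ have total length at least $k(c-1)$.*

*(ii) Every bin has length $h$, no stick is longer than $h$, and $y_1\ge\dots\ge y_h$, where $y_j$ is the total length of the sticks of length $j$.*

*Proof.* (i) Insert the sticks longest first. When a stick of length $c$ is next, the total free length equals the total length of the unplaced sticks, which exceeds $k(c-1)$. So some bin has free length at least $c$.

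(ii) The $y_j$ are nonincreasing with mean $k$. Thus $y_1+\dots+y_{c-1}\ge k(c-1)$ for $c\le h$, and (i) applies. ∎

We shall see that in a typical collection the total height of the pieces with footprint $a$ is nearly proportional to $1/v_a^2$. The next lemma packs footprints in these proportions and saves one floor by leaving out the rods.

**Lemma 3.** *There are positive integers $K$ and $q$ with $KS=(q+1)V$ and the following property. Every $M_a=K/v_a^2$ is an integer, and the family consisting of $M_a$ copies of each footprint $a\ne\mathbf 1$ can be placed on $q$ floors, at integer positions and without overlap.*

*Proof.* For $1\le i\le r$ and $j\ge1$, let $g_i(j)$ be the sum of $1/(a_1\cdots a_i)$ over all $1\le a_1\le\dots\le a_i=j$ with $a_l\le h_l$ for $l\le i$. Then $g_i(j)=0$ for $j>h_i$, while for $j\le h_i$,

$$
g_1(j)=\frac1j,\qquad g_i(j)=\frac{g_{i-1}(1)+\dots+g_{i-1}(j)}{j}\quad(i\ge2).
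$$

Running averages of a nonincreasing sequence are nonincreasing, so induction gives

$$
1=g_i(1)>g_i(2)\ge g_i(3)\ge\cdots. \tag{3}
$$

Let $K$ be a common multiple of the numbers $Vv_a^2$, large enough that $K-V>Kg_r(2)$. Take $M_a$ tiles of shape $a$ for every $a\in\mathcal A$, including $a=\mathbf 1$. The tiles of shape $a$ have total volume $K/v_a$, so all the tiles together have volume $KS$.

We glue the tiles in rounds $i=1,\dots,r$. At the start of round $i$ they form blocks of shapes

$$
h_1\times\dots\times h_{i-1}\times a_i\times\dots\times a_r,
$$

each made of tiles whose last sides are $a_i,\dots,a_r$. Group the blocks by $(a_{i+1},\dots,a_r)$. Blocks in one group differ only in their $i$th side, so we treat them as sticks pointing in direction $i$.

Within a group, the sticks of length $j$ have total volume

$$
\frac{K\,g_i(j)}{a_{i+1}\cdots a_r}\ \text{ if } j\le a_{i+1},\qquad 0\ \text{ otherwise}.
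$$

(For $i=r$ there is one group, and this volume is $Kg_r(j)$.) By (3), this is nonincreasing in $j$. The volume of the group is a sum of numbers $K/v_a$, each divisible by $Va_{i+1}\cdots a_r$. Hence the total length of its sticks is a multiple of $h_i$. Lemma 2(ii) now glues them into blocks whose $i$th side is $h_i$, completing the round.

Just before the last round, discard $h_r$ blocks with $a_r=1$. They have total volume $V$, and they contain only unit tiles because footprints are sorted. Divisibility is preserved, and so is monotonicity, since $K-V>Kg_r(2)$. The last round then produces $q=KS/V-1\ge1$ floors containing all the non-unit tiles. ∎

For rectangles there is only one round, and (3) amounts to $1>\frac12>\frac13>\cdots$.

## 4. Typical collections

For a collection, let $W_a$ be the total height of its pieces with footprint $a$.

**Lemma 4.** *Fix $\varepsilon>0$ and an integer $k\ge1$, and put $L=\lfloor N^{3/5}\rfloor$. All but $o(U(N))$ collections of volume $N$ have the following properties.*

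*(a) $W_a<(1+\varepsilon)N/(Sv_a^2)$ for every $a\in\mathcal A$.*

*(b) Every piece has height at most $L$.*

*(c) For $1\le c\le L$, the rods shorter than $c$ have total height at least $k(c-1)$.*

*Proof.* (a) The numbers $x_a=W_a/N\ge0$ satisfy $\sum v_ax_a=1$. On this simplex Cauchy–Schwarz gives $\sum\sqrt{x_a}\le\sqrt S$, with equality only when $x_a=1/(Sv_a^2)$ for all $a$. By compactness there is a constant $\eta>0$ such that $\sum\sqrt{x_a}\le(1-\eta)\sqrt S$ whenever (a) fails.

The heights of the pieces with footprint $a$ form a partition of $W_a$. Also $p(m)=O(e^{\pi\sqrt{2m/3}})$, by (2) for $\mathbf h=(1)$. So a vector $(W_a)$ violating (a) arises from at most

$$
\prod_a p(W_a)=O\bigl(e^{2(1-\eta)\sqrt{AN}}\bigr)
$$

collections. There are at most $(N+1)^{|\mathcal A|}$ vectors. By (2), the proportion of collections violating (a) is exponentially small in $\sqrt N$.

(b) Take any collection of volume $m\le N$. Deleting it shows that it is contained in exactly the proportion $\rho(m)=U(N-m)/U(N)$ of the collections of volume $N$. The function $\rho$ is nonincreasing, and (2) gives

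$$
\rho(m)\sim e^{-m\sqrt{A/N}}\qquad\text{uniformly for }0\le m\le L.
$$

There are at most $|\mathcal A|N$ different pieces of volume at most $N$. So the proportion violating (b) is at most $|\mathcal A|N\rho(L)\to0$.

(c) Put $w=\lfloor N^{2/5}\rfloor$. Since $\rho(kw)\to1$, almost every collection contains $kw$ unit cubes. This gives (c) for $c\le w$.

Each of the rod heights $1,\dots,w$ is missing from a proportion at most $1-\rho(w)=o(1)$ of the collections. By averaging, almost every collection contains at least half of these heights. Those rods have total height at least $w^2/8$, which exceeds $kL$ for large $N$. This gives (c) for $w<c\le L$. ∎

## 5. Proof of Theorem 1

Take $K$, $q$ and $M_a$ from Lemma 3, and put $\varepsilon=1/(2q)$, $k=qV$ and $N=Vn$. By (1), (2) and Lemma 4, it suffices to tile the host, for large $n$, with any collection of volume $N$ satisfying (a)–(c).

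For each $a\ne\mathbf 1$, pile the pieces with footprint $a$ into $M_a$ stacks, always adding to a currently lowest stack. A lowest stack has height at most $W_a/M_a$. By (a), (b) and $KS=(q+1)V$, every finished stack therefore has height at most

$$
\frac{W_a}{M_a}+L\le\frac{(1+\varepsilon)n}{q+1}+L. \tag{4}
$$

Since $(1+\varepsilon)/(q+1)<1/q$, this is at most $\lfloor n/q\rfloor$ for large $n$.

Cut the host into $q$ storeys of integer heights at least $\lfloor n/q\rfloor$. Stand the stacks on their $q$ floors, in the positions given by Lemma 3.

Above each unit cell of each floor, the empty part of that storey is a single vertical gap, possibly of length $0$. There are $k=qV$ gaps. The collection and the host have equal volumes, so the total length of the gaps equals the total height of the rods. By (b), (c) and Lemma 2(i), the rods fill the gaps exactly. ∎

## 6. A supplement: the proportion that fail to tile

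If $V=1$, every collection tiles. Otherwise, a different way of filling the same gaps gives the rate in $p(\mathbf h,n)/U(Vn)\to1$.

**Theorem 5.** *If $V\ge2$, there are constants $\alpha,\beta>0$, depending only on $\mathbf h$, such that for all large $n$,*

$$
e^{-\alpha\sqrt n}\le1-\frac{p(\mathbf h,n)}{U(Vn)}\le e^{-\beta\sqrt n}.
$$

*Proof.* For large $n$, a single rod of height $N=Vn$ does not fit in the host. So the middle term is at least $1/U(N)$, and (2) gives the lower bound.

For the upper bound, keep $K,q,\varepsilon,k$ from Section 5. Define the constant $\gamma>0$ by $3\gamma V=1/q-(1+\varepsilon)/(q+1)$. Fix $\delta>0$ with $64\delta^2\le\gamma$ and $2^{12}\delta\sqrt A\le1$. Now put

$$
w=\lfloor\delta\sqrt N\rfloor,\qquad L=\lfloor w^2/(2k)\rfloor.
$$

We require (a), (b) with this new $L$, and the following condition.

(c′) Fewer than $w$ of the rod heights $1,\dots,8w$ are missing.

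*Each condition fails for a proportion exponentially small in $\sqrt N$.* For (a) this was shown in Lemma 4. For (b) it follows from the bound $|\mathcal A|N\rho(L)$ and (2), since $L\sim\delta^2N/(2k)$.

For (c′), let $J\subset\{1,\dots,8w\}$ have size $w$. The collections with no rod height in $J$ have generating function $F(x)\prod_{j\in J}(1-x^j)$. Evaluate it at $x=e^{-t}$ with $t=\sqrt{A/N}$. The number of these collections of volume $N$ is at most

$$
e^{tN}F(e^{-t})\,(8wt)^w=O\bigl(N^{3/4}U(N)\,(8\delta\sqrt A)^w\bigr).
$$

There are at most $2^{8w}$ sets $J$, so (c′) fails for a proportion $O(N^{3/4}2^{-w})$.

*The three conditions give a tiling.* Place the non-rods as in Section 5. By (4) and $L\le\gamma N$, the stacks fit, and for large $n$ each of the $k$ gaps has length at least $3\gamma N-1-L\ge64w^2$.

Reserve one rod of each height at most $8w$ that occurs. The reserved rods have total height at most $64w^2$. Into each of the first $k-1$ gaps, insert unreserved rods as long as its free length is at least $4w+L$. They cannot run out: the unplaced rods have total height equal to the total free length, which exceeds the length of the last gap and hence exceeds $64w^2$.

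Each of these gaps now has free length in $[4w,4w+L)$. Cut the free parts into intervals with integer lengths in $[4w,8w)$. For large $n$ there are at most $k(1+L/(4w))\le w/4$ intervals.

Fill the intervals one at a time, each with two reserved rods. For an interval of length $s$, the $2w-1$ pairs $\{j,s-j\}$ with $1\le j<2w$ are disjoint subsets of $\{1,\dots,8w\}$. At most $w-1$ of them contain a missing height, and at most $w/2$ contain the height of a reserved rod already used. So some pair is available.

The first $k-1$ gaps are now full. By volume, the remaining rods fill the last gap exactly. ∎
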